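# Grafting and the uniformization of wild Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A meromorphic projective structure determines three objects: a crowned hyperbolic surface, a measured lamination, and a Riemann surface with a principal part at each pole. By the grafting theorem of Gupta–Mj, extended to regular singularities by Ghosh–Gupta, the first two are global coordinates on the space of such structures. We prove that any two of the three are global coordinates, subject only to the matching of one real residue at each pole of even order. This extends the theorems of Scannell–Wolf and Dumas–Wolf to poles of arbitrary order. As applications we uniformize wild Riemann surfaces with real periods by crowned hyperbolic surfaces, and we parametrize the accessory parameters of a polynomial Schwarzian equation by ideal polygons.

## 1. Introduction

Complex projective structures on a closed surface of genus at least two have two classical descriptions. The Schwarzian derivative identifies the structures on a given Riemann surface with an affine space of quadratic differentials. Thurston's grafting theorem (see [KT]) identifies the space of all structures with the space of pairs $(X,\lambda)$, where $X$ is a hyperbolic surface and $\lambda$ is a measured lamination.

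Two theorems connect these descriptions. Scannell and Wolf [SW] showed that for fixed $\lambda$, the map sending $X$ to the Riemann surface underlying the graft is a homeomorphism onto Teichmüller space. Dumas and Wolf [DW] proved the same with the roles of $X$ and $\lambda$ exchanged.

Now allow the Schwarzian derivative to have poles, as in Allegretti–Bridgeland [AB]. Fix a genus $g$ and orders $\mathfrak n=(n_1,\dots,n_k)$, with $k\ge1$ and $n_i\ge2$. The entry $2$ stands for a pole of order at most two, called *regular*. The other poles are *irregular*. We assume throughout that

$$\chi:=6g-6+\sum_i(n_i+1)>0,\qquad\text{and}\qquad \sum_i\max(n_i-2,1)\ge3\ \text{ if } g=0. \tag{1.1}$$

Gupta and Mj [GM] proved that, when all poles are irregular, grafting crowned hyperbolic surfaces gives a homeomorphism

$$\widehat{Gr}:\mathcal T_g(\mathfrak n)\times\mathcal{ML}_g(\mathfrak n)\to\mathcal P_g(\mathfrak n)$$

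onto the space of marked meromorphic projective structures. Ghosh and Gupta [GG] extended this to the range (1.1), after adding signs at the regular poles. We write $(X_P,\lambda_P)$ for the preimage of $P$.

These theorems do not say which Riemann surfaces arise from a given $X$ or $\lambda$, or how often. The Teichmüller space of the punctured surface is too small for the statements of [SW] and [DW] to hold. The missing parameters are the *principal parts* $\omega_i$ of the square root of the suitably normalized Schwarzian. We call a marked Riemann surface with such principal parts a *wild Riemann surface*, and denote the space of these by $\mathcal W_g(\mathfrak n)$. There is a forgetful map

$$\pi:\mathcal P_g(\mathfrak n)\to\mathcal W_g(\mathfrak n).$$

Its fibre $\mathcal P(W)$ is the affine space of accessory parameters of $W$.

Let $e$ be the number of even $n_i$. The periods $\oint\omega_i$ at these poles form a vector $r(W)\in\mathbb C^e$. We shall see that

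$$r(\pi(P))=\operatorname{res}(X_P)+i\operatorname{res}(\lambda_P). \tag{1.2}$$

At a crown, the two residues are the alternating sums of the truncated side lengths and of the weights entering the boundary cusps. At a regular pole they are the signed boundary length and the signed incident weight. Our main result says that (1.2) is the only constraint.

**Theorem 1.1 (Wild grafting theorem).** *For all $g$ and $\mathfrak n$ satisfying (1.1), the maps*

$$\mathcal P_g(\mathfrak n)\to\{(W,\lambda)\in\mathcal W_g(\mathfrak n)\times\mathcal{ML}_g(\mathfrak n):\operatorname{Im}r(W)=\operatorname{res}(\lambda)\},\qquad P\mapsto(\pi(P),\lambda_P),$$

$$\mathcal P_g(\mathfrak n)\to\{(W,X)\in\mathcal W_g(\mathfrak n)\times\mathcal T_g(\mathfrak n):\operatorname{Re}r(W)=\operatorname{res}(X)\},\qquad P\mapsto(\pi(P),X_P)$$

*are homeomorphisms. In particular:*

1. *For each $\lambda$, the map $X\mapsto\pi\widehat{Gr}(X,\lambda)$ is a homeomorphism onto $\{W:\operatorname{Im}r(W)=\operatorname{res}(\lambda)\}$.*
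2. *For each $X$, the map $\lambda\mapsto\pi\widehat{Gr}(X,\lambda)$ is a homeomorphism onto $\{W:\operatorname{Re}r(W)=\operatorname{res}(X)\}$.*
3. *For each $W$, the maps $P\mapsto X_P$ and $P\mapsto\lambda_P$ are homeomorphisms from $\mathcal P(W)$ onto the spaces of hyperbolic surfaces and of laminations with the residues prescribed by (1.2).*

*Remark.* If all $n_i$ are odd there are no residue conditions, and the maps in (1) and (2) are homeomorphisms onto all of $\mathcal W_g(\mathfrak n)$.

Taking $\lambda=0$ gives a uniformization theorem.

**Corollary 1.2.** *A wild Riemann surface whose periods are real is obtained from exactly one $X\in\mathcal T_g(\mathfrak n)$ by grafting a flat half-plane on each side of each crown, and a flat half-infinite cylinder on each closed boundary geodesic.*

The theorem also refines the grafting description of polynomial Schwarzians in [GM, Theorem 1.2]. Let $\mathrm{Poly}(d)$ be the space of labelled ideal $(d+2)$-gons, and $\mathrm{Diag}(d)$ the space of systems of disjoint weighted diagonals.

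**Theorem 1.3.** *For $d\ge2$, consider the projective structures on $\mathbb C$ with Schwarzian*
$$-\tfrac12(z^d+a_{d-2}z^{d-2}+\dots+a_0)\,dz^2.$$
*Fix the coefficients $a_j$ with $j\ge d/2-1$ arbitrarily. If $d$ is odd, then the polygon and the weighted diagonals, as functions of the remaining coefficients, give homeomorphisms*
$$\mathbb C^{\lceil d/2\rceil-1}\to\mathrm{Poly}(d),\qquad \mathbb C^{\lceil d/2\rceil-1}\to\mathrm{Diag}(d).$$
*If $d$ is even, they give homeomorphisms onto the subsets on which the residue has the value prescribed by (1.2).*

The proof rests on one inequality. If $P_1,P_2$ lie over the same $W$ and have Thurston metrics $\rho_1,\rho_2$, then

$$\int\Big|\nabla\log\frac{\rho_1}{\rho_2}\Big|^2+(\rho_1-\rho_2)^2\ \le\ (\ell_{X_1}-\ell_{X_2})(\lambda_1)-(\ell_{X_1}-\ell_{X_2})(\lambda_2),$$

with suitably renormalized lengths on the right (Proposition 4.2). The right side vanishes if $\lambda_1=\lambda_2$ or if $X_1=X_2$, which gives injectivity of both maps. Comparing the growth of the two sides gives properness, and hence surjectivity. At an irregular pole both metrics have infinite area and the leaves have infinite total measure. The estimates of §3 are needed to deal with this.

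Several ideas come from earlier work. Scannell and Wolf integrate the linearized curvature equation of the Thurston metric by parts. We integrate the nonlinear equation, and combine it with a length–area comparison of the kind Tanigawa [Tan] used for grafting. Prescribing principal parts subject to a residue condition follows the work of Gupta–Wolf [GW] on measured foliations and of Gupta [Gup] on harmonic maps to crowned surfaces. The term "wild Riemann surface" is Boalch's [Boa], although he does not include the periods in the data. The renormalized lengths are those of Penner [Pen] and Fock–Goncharov [FG]. Lemma 3.3 is a soft form of Dumas's comparison between the Schwarzian and the Thurston metric [Dum1].

We use the grafting theorem of [GM, GG] as an input, but not the theorems of [SW] or [DW]. Like the grafting theorem, our results are topological. We do not prove that the map in (1) is a diffeomorphism, as it is for closed surfaces.

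## 2. Background

We abbreviate the four spaces to $\mathcal P,\mathcal T,\mathcal{ML},\mathcal W$. The compact Riemann surface is $\Sigma$, its poles are $p_1,\dots,p_k$, and $S=\Sigma\setminus\{p_1,\dots,p_k\}$. At a pole of order $n$ we put $m=n-2$.

### 2.1. The grafting theorem

A point of $\mathcal T$ is a marked hyperbolic surface of finite area. It has a crown with $m$ boundary cusps for each irregular pole. For each regular pole it has a cusp or a signed closed boundary geodesic. The bi-infinite boundary geodesics of the crowns are called *sides*.

A lamination $\lambda\in\mathcal{ML}$ is the disjoint union of a part $\lambda^c$ with compact support in the interior and finitely many arcs $c$ with weights $\lambda(c)>0$. The arcs end at boundary cusps or at regular poles. Each regular pole at which an arc ends carries a sign. If $X$ has a closed boundary geodesic there, the arcs spiral onto it in a direction specified by the signs. Boundary geodesics are grafted with infinite weight, and we do not count them as part of $\lambda$. Intersection numbers with closed curves, and with segments joining sides, are continuous on $\mathcal{ML}$.

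A point of $\mathcal P$ is a marked meromorphic projective structure, together with a choice of sign for the period at each regular pole.

**Theorem 2.1** ([GM, Theorems 1.1 and 1.2], [GG, Theorem 1.1 and §2]). *Under (1.1), the spaces $\mathcal T$ and $\mathcal{ML}$ are homeomorphic to $\mathbb R^\chi$, and $\widehat{Gr}:\mathcal T\times\mathcal{ML}\to\mathcal P$ is a homeomorphism.*

We shall not need the precise sign conventions of [GG].

### 2.2. Wild Riemann surfaces

Let $f$ be a developing map and $z$ a coordinate centred at a pole. Write $\{f,z\}$ for the Schwarzian derivative, and put

$$Q=\big(z^{-2}-2\{f,z\}\big)dz^2=-2\{f,\log z\}\,(d\log z)^2 .$$

A change of coordinate alters $Q$ by a differential with at most a simple pole. So the class $\omega$ of $\sqrt Q$ modulo forms that are $O(|z|^{-1/2})\,dz$ is well defined up to sign. This is the *principal part*. We represent it by a finite sum

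$$\omega=\sum c_jz^{-j}\,dz,\qquad 1\le j\le n/2,\quad j\in n/2+\mathbb Z .$$

The leading coefficient is non-zero if $n\ge3$. For even $n$ the *period* is $r=\oint\omega=2\pi ic_1$. At a regular pole this is the exponent of [GG], and it may vanish.

At an irregular pole, the marking labels the $m$ horizontal directions of $Q$ and records the twisting of the real blow-up. (Using the horizontal directions of $-Q$, as in [GM, GG], amounts to a rotation by half a step.) We fix the sign of $\omega$ by requiring that $\operatorname{Re}\int\omega\to+\infty$ in the first marked direction.

**Definition 2.2.** A *wild Riemann surface* is a surface $(\Sigma,p_1,\dots,p_k)$ with a principal part of order $n_i$ at each $p_i$, and a marking as above. The space of isomorphism classes is $\mathcal W$.

A principal part of even order is determined by its period and by its class modulo simple poles. Hence $\mathcal W=\mathcal W^\circ\times\mathbb C^e$, where the second factor is $r$. The space $\mathcal W^\circ$ fibres over the Teichmüller space of $S$. In the fibre, each leading coefficient at an irregular pole ranges over the universal cover of $\mathbb C^*$, and the other coefficients range over $\mathbb C$. If $g=0$ and $k\le2$, the automorphisms of $S$ are used to normalize $3-k$ of the coefficients. In all cases $\mathcal W^\circ$ is a connected manifold of real dimension $\chi-e$.

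Two structures on $S$ have the same principal parts, up to sign, exactly when their difference lies in

$$V=H^0\big(\Sigma,K^2(D)\big),\qquad D=\sum\lceil n_i/2\rceil\,p_i .$$

By (1.1) we have $\deg D>2-2g$, so $H^1(\Sigma,K^2(D))=0$. Thus all principal parts occur, and $\pi$ is an affine bundle with fibres modelled on $V$. In particular,

$$\text{for each } r\in\mathbb C^e,\text{ the set } \mathcal P_r \text{ of structures with periods } r \text{ is non-empty and connected.} \tag{2.1}$$

### 2.3. The Thurston metric

Let $P=\widehat{Gr}(X,\lambda)$. A *round disk* in $\tilde S$ is an open set that $f$ maps homeomorphically onto a round disk in $\mathbb{CP}^1$. Its *ideal points* are the boundary points of the image at which the inverse map has no limit in $\tilde S$. The *Thurston metric* $\rho$ is the pointwise infimum of the Poincaré metrics of the round disks. We use the following standard facts; see [KP], [KT], [Tan, §2], [SW, §2] and [Dum2, §4].

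**(T1)** The metric $\rho$ is of class $C^{1,1}$. The infimum at $p$ is attained by a unique round disk $D_p$. It is the only round disk for which $p$ lies in the hyperbolic convex hull of the ideal points. These hulls partition $\tilde S$. The interiors of the two-dimensional hulls are the *plaques*, and their complement is a disjoint union of geodesics, the *leaves*.

**(T2)** The collapsing map $\kappa:\tilde S\to\tilde X$ is equivariant, $1$-Lipschitz, and isometric on each hull. The leaves carry a transverse measure $\nu$. The map $\kappa$ takes it to $\lambda$, together with infinite weights on boundary geodesics. The transverse measure of a path is at most its length.

**(T3)** There is a function $0\le\theta\le1$, vanishing on the plaques, such that
$$\Delta\log\rho=(1-\theta)\rho^2\quad\text{almost everywhere.}$$
The measure $\theta\rho^2\,dA$ is the product of arc length on the leaves with $\nu$.

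Here $\Delta$ and $dA$ refer to a local conformal coordinate. For a finite lamination, (T3) is visible from the construction: $\theta$ is the indicator function of the flat part. The statement is local and passes to weak limits when $\lambda^c$ is approximated by weighted multicurves.

Finally, let $\rho'$ be the Thurston metric of another structure $\widehat{Gr}(X',\lambda')$ on $S$, and let $G^c\subset S$ be the union of the leaves of $P$ over $\lambda^c$. Then

$$\int_{G^c}\theta\rho^2\,dA=\ell_X(\lambda^c),\qquad\int_{G^c}\theta\rho\rho'\,dA\ge\ell_{X'}(\lambda^c). \tag{2.2}$$

Indeed, the second integral is the total $\rho'$-length of these leaves. The collapsing map to $X'$ does not increase this length, and the geodesic realization of a measured lamination has the least length in its homotopy class.

## 3. The Thurston metric near a pole

### 3.1. Round disks and the exponential map

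An *exponential chart* of range $(t_1,t_2)$ at $p\in\tilde S$, where $t_1<0<t_2\le\infty$, is a conformal map $\eta$ from a neighbourhood of $p$ onto
$$\{t_1<\operatorname{Re}\eta<t_2,\ |\operatorname{Im}\eta|<3\pi\}$$
such that $\eta(p)=0$ and $F=e^\eta$ is the restriction of a developing map.

**Lemma 3.1.** *Given such a chart, let $D$ be a round disk containing $p$, and let $B=F(D)$. On $B\cap\{e^{t_1}<|F|<e^{t_2}\}$, the inverse of $F|_D$ is a branch of the logarithm with $|\operatorname{Im}\eta|\le2\pi$. Moreover, $B$ contains no circle $|F|=e^t$ with $t_1<t<t_2$.*

*Proof.* Write $B=\{A|F|^2-2A'\operatorname{Re}(e^{-i\phi}F)+A''<0\}$ with $A'\ge0$ and $|\phi|\le\pi$. Consider
$$B^\sharp=\{\eta:e^\eta\in B,\ |\operatorname{Im}\eta-\phi|\le\pi\}.$$
It meets the line $\operatorname{Im}\eta=\phi$ in an interval. Each non-empty vertical slice is an interval centred on that line. So the part of $B^\sharp$ in the chart is connected, and it contains $0$. By uniqueness of lifts it lies in $D$. If $B$ contained one of the circles, then $D$ would contain two points of the chart differing by $2\pi i$. This contradicts the injectivity of $F|_D$. ∎

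**Lemma 3.2.** *Suppose there is an exponential chart of range $(-t,\infty)$ at $p$, with $t\ge1$. Then $F(D_p)$ is a half-plane having $\infty$ as an ideal point. The foot $a(p)$ of the perpendicular from $F(p)$ to its boundary satisfies $|a(p)|\le e^{-t}|F(p)|$.*

*Suppose this holds on an open set, for constant multiples of a single developing map $F$, and put $x+iy=\log(F-a)$. Then $x+iy$ is locally Lipschitz, $x$ is $C^1$, the leaves are gradient lines of $x$, and*

$$\rho=\frac{|dF|}{|F-a|},\qquad dx=\operatorname{Re}\frac{dF}{F-a},\qquad dy=\theta\,{*dx}\ \text{ a.e.} \tag{3.1}$$

*Proof.* Normalize $F(p)=1$. By Lemma 3.1, $F(D_p)$ does not contain $\infty$, and all its ideal points lie in $\{|F|\le e^{-t}\}\cup\{\infty\}$. In a Euclidean disk or half-plane, the hyperbolic geodesic between two finite boundary points lies in the Euclidean disk with those points as a diameter. So if $\infty$ were not ideal, the hull would lie in $\{|F|\le2e^{-t}\}$ and would miss $F(p)$. Thus $\infty$ is ideal and $F(D_p)$ is a half-plane. The hull projects orthogonally into the segment spanned by the finite ideal points, which gives the bound on $a(p)$.

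Put $h=|F-a|$. Then $\rho=|dF|/h$, so $h$ is $C^{1,1}$. Near $p$, the definition of $\rho$ shows that $h$ is at least the distance to the line $\partial F(D_p)$, with equality at $p$. In the coordinate $F$ we therefore have
$$\nabla h=(F-a)/h=e^{iy}.$$
This gives the regularity and the formula for $dx$. Since $\nabla h$ is a curl-free unit vector field, $dy=(\Delta h)\,{*dh}=h\,\Delta h\,{*dx}$. Also $\Delta\log\rho=(1-h\Delta h)\rho^2$, so $\theta=h\Delta h$.

The ray from $F(p)$ pointing away from $a(p)$ lies in the hull of $p$, and it is a gradient line of $x$. Apply this at $p$ and at nearby points. The point $F(p)$ lies above the geodesics joining finite ideal points, so any leaf through $p$ runs along this ray. ∎

**Lemma 3.3.** *Let $\Omega\subset\mathbb C$ be a domain with coordinate $v$, conformally embedded in $\tilde S$.*

(a) *If $|\{f,v\}|\le T^2$ on a disk of radius $1/T$ about $p$ in $\Omega$, then $\rho(p)\le CT|dv|$, for a universal constant $C$.*

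(b) *Consider a sequence of structures and embeddings of $\Omega$, and numbers $T_j\to\infty$, such that $-2\{f_j,v\}/T_j^2\to\Psi$ locally uniformly. Then $\rho_j/T_j\to|\Psi|^{1/2}|dv|$ pointwise.*

*Proof.* Centre $v$ at the point in question and rescale it by $T$ or $T_j$.

In (a), the developing map with the same $2$-jet as the identity is univalent on a disk of definite size. Its image there contains a disk of definite size about $0$.

In (b), suitably normalized developing maps converge locally uniformly on $\mathbb C$. The limit is $v$ if $\Psi(0)=0$, and $e^{Av}$ with $A^2=\Psi(0)$ otherwise. The Thurston metrics of these limits are $0$ and $|A\,dv|$. Relatively compact round disks of the limit persist, which gives the upper bound.

For the lower bound we may take $A\neq0$. For each $t$ and all large $j$, the function $\log f_j$ is an exponential chart of range $(-2t,2t)$. By Lemma 3.1, the image of any round disk through the base point omits two points $F_\pm$ with $|F_\pm|=e^{\pm t}$. Its Poincaré density at $1$ is therefore at least
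$$\frac{|F_+-F_-|}{|1-F_+|\,|1-F_-|},$$
which tends to $1$ as $t\to\infty$. ∎

### 3.2. Asymptotics at the poles

At each pole choose a coordinate $z$, defined on $|z|\le1$, in which $\omega$ either has no zeros or vanishes identically. Let $\zeta=\int\omega$ be the termwise primitive. When $\omega\ne0$, put
$$\mu=Q/\omega^2-1.$$
This is holomorphic and vanishes at $0$ to order at least $\lfloor n/2\rfloor$.

A *tip* is a lift to $\tilde S$ of a marked direction at an irregular pole, or a lift of a regular pole with $\operatorname{Im}r\neq0$. "Near a tip" means in a small sector about the direction in the first case. In the second case it means in the corresponding lift of a small punctured disk. Our Busemann functions increase towards their centres.

**Proposition 3.4.** *Suppose $\omega\ne0$ at a pole. On the universal cover of a small punctured disk $U$ about it, there is a locally Lipschitz function $\xi=x+iy$ with the following properties.*

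(a) *The function $x$ is $C^1$ and $|dx|_\rho=1$. The leaves are gradient lines of $x$, and $dy=\theta\,{*dx}$ almost everywhere.*

(b) *The difference $\xi-\zeta$ is well defined on $U$, up to sign if $n$ is odd. It tends to $0$ at the pole, and its variation on the circle $|z|=t$ stays bounded as $t\to0$.*

(c) *The function $\log(\rho/|\omega|)$ tends to $0$ at the pole, and its differential is $O(|dz/z|)$.*

(d) *Each tip $s$ determines an ideal point of $\tilde X$, with a Busemann function $b_s$ such that $b_s\circ\kappa=\pm x$ near $s$.*

(e) *If the pole is irregular, then between consecutive tips $s,s'$ there is a flat half-plane, foliated by leaves, on which $\xi$ is a conformal isometric coordinate. It collapses onto the side joining $s$ and $s'$. On that side $b_s+b_{s'}=0$, if both functions are defined from the same branch of $\xi$.*

(f) *There is $c>0$, depending only on $\omega$, with the following property. If the pole is irregular and $|\mu|\le\frac12$ on $|z|\le\epsilon\le1$, then these half-planes contain the points with $|z|\le c\epsilon$ on the rays bisecting consecutive marked directions.*

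*If $\omega=0$, then near the pole $\theta=0$ and $\rho=|dz'|/(|z'|\log(1/|z'|))$ in some holomorphic coordinate $z'$.*

*Proof.* *Irregular poles.* Take $\epsilon$ as in (f). Until the half-planes have been constructed, all constants depend only on $\omega$. Put
$$\tau=\zeta+\int_0^z(\sqrt{1+\mu}-1)\,\omega,$$
so that $d\tau^2=Q$. The Schwarz lemma gives $|\mu|\le\frac12(|z|/\epsilon)^{(m+1)/2}$, and hence

$$|\tau-\zeta|\le C\epsilon^{-m/2}(|z|/\epsilon)^{1/2}. \tag{3.2}$$

Restrict $\arg z$ to a bounded range. Then $\log\tau+\frac m2\log z$ converges to a constant as $|z|/\epsilon\to0$, uniformly and with all its derivatives in $\log z$. So $\tau$ is a coordinate on the sectors used below for $|\tau|>C\epsilon^{-m/2}$. The chain rule for the Schwarzian gives
$$\{f,\tau\}=-\tfrac12+O(|\tau|^{-2}).$$
Thus the developing maps are ratios of solutions of $v''=(\frac14+O(|\tau|^{-2}))v$.

Number the tips $s_j$ so that $\arg\tau\to j\pi$ along $s_j$. Put $\tau_j=(-1)^j\tau$, with $\arg\tau_j=\arg\tau-j\pi$. By the Liouville–Green theorem [Olv, Chapter 6, §11], there is a unique solution with
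$$v_j=e^{-\tau_j/2}\big(1+O(|\tau|^{-1})\big)\qquad\text{for }|\arg\tau_j|\le4\pi/3,\ |\tau|>C\epsilon^{-m/2}.$$
The constant in the error depends only on the constant in the equation. Hence, on $-\pi/4\le\arg\tau_j\le5\pi/4$,

$$\eta_j:=\log(v_{j+1}/v_j)=\tau_j+O(|\tau|^{-1}),\qquad d\eta_j/d\tau_j=1+O(|\tau|^{-2}). \tag{3.3}$$

So $\eta_j$ is a coordinate on this sector, and $e^{\eta_j}$ is a developing map. The sector embeds in $\tilde S$. This includes the case $S=\mathbb C$, where $m\ge3$.

The image of $\eta_j$ contains a half-plane $\{\operatorname{Im}\eta_j>R-\pi\}$ with $R=C\epsilon^{-m/2}$. Each horizontal strip of height $\pi$ in it is a round disk with ideal points $0$ and $\infty$. By (T1), on
$$\mathcal H_j=\{\operatorname{Im}\eta_j>R\}$$
we have $\rho=|d\eta_j|$, and the horizontal lines are leaves. They collapse onto a single geodesic of infinite weight, which is a side of the crown. This proves (f).

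At a point with $|\arg\tau_j|<\pi/5$ and $|\tau|$ large, Lemma 3.2 applies to $F=e^{\eta_j}$ with $t=|\tau|/100$. Define
$$\xi=(-1)^j\log(F-a)\ \text{ in this sector},\qquad \xi=(-1)^j\eta_j\ \text{ on }\mathcal H_j,$$
taking the branch of the logarithm close to $\eta_j$. These definitions agree on $\mathcal H_j$, where $a=0$. The asymptotics show that $v_{j+1}-v_{j-1}$ is a multiple of $v_j$, so $F-e^{-\eta_{j-1}}$ is constant. Therefore $F-a=e^{-\eta_{j-1}}$ on $\mathcal H_{j-1}$, and the definitions agree there too.

Now (a) follows from Lemma 3.2. By (3.1), in the sector the function $\log(\rho/|d\eta_j|)$ and its $\eta_j$-gradient are $O(e^{-|\tau|/100})$. Together with (3.2) and (3.3), this gives (c), and shows that $\xi-\zeta\to0$. By the uniqueness of the $v_j$, a deck transformation changes $\xi$ by a sign and an additive constant. These must be the same as for $\zeta$. On the half-planes, $d\xi-d\zeta=O(|z|^{1/2})|dz/z|$. The rest of the circle $|z|=t$ has bounded length for both $\rho$ and $|\omega|$. This proves (b).

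*Regular poles with $\omega\neq0$.* After changing the sign of $\omega$ if necessary, write $\omega=-\alpha\,dz/z$ with $\operatorname{Re}\alpha\ge0$. The Frobenius method gives a developing map
$$F=z^{-\alpha}A(z)+B\log z,$$
where $A$ is holomorphic, $A(0)=1$, and $B=0$ unless $\alpha$ is a positive integer. Thus $\eta=\log F=\zeta+O(|z|^{1/2})$. This holds on the whole cover if $B=0$, and for bounded $\arg z$ otherwise.

If $\operatorname{Re}\alpha=0$, the image of $\eta$ contains a horizontal half-plane. As above, we may take $\xi=\eta$. The leaves near the pole are then closed, of length $|r|$.

If $\operatorname{Re}\alpha>0$, Lemma 3.2 applies with $t=c\log(1/|z|)$ for some $c>0$, and we take $\xi=\log(F-a)$. A deck transformation multiplies $F-a$ by a constant. Properties (a)–(c) follow as before.

*Busemann functions.* Near a tip, choose the sign so that $x$ increases towards the tip. The forward gradient lines of $x$ lie in hulls, so $\kappa$ maps them isometrically to geodesic rays. They are asymptotically horizontal in the coordinate $\eta$ or $\eta_j$, and so any two of them stay a bounded distance apart. The image rays therefore have a common endpoint. If $b$ is a Busemann function of this point, then $b\circ\kappa$ is $1$-Lipschitz and increases at unit speed along the gradient lines of $x$. Hence $b\circ\kappa-x$ is constant. This proves (d). Along a leaf in $\mathcal H_j$ we have $b_{s_j}\circ\kappa=(-1)^jx$ and $b_{s_{j+1}}\circ\kappa=(-1)^{j+1}x$, which completes (e).

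*The case $\omega=0$.* The Frobenius method gives a developing map $F=\log z+O(z)$. Consider the largest round disk containing a lift of a punctured disk and having the form $\{\operatorname{Re}F<c\}$. Its ideal points are invariant under $F\mapsto F+2\pi i$. By maximality they include finite points. So their hull contains a smaller half-plane, and the claim follows with $z'=e^{F-c}$. ∎

### 3.3. Residues

**Proposition 3.5.** *At a regular pole, $|\operatorname{Re}r|$ is the boundary length of $X$, and $|\operatorname{Im}r|$ is the total weight of the ends of arcs of $\lambda$.*

*At an irregular pole of even order, let $w_j$ be the total weight entering the $j$-th boundary cusp. Cut off the boundary cusps by horocycles, and let $l_j$ be the truncated length of the $j$-th side. Then*
$$\operatorname{Re}r=\pm\sum_{j=1}^m(-1)^jl_j,\qquad\operatorname{Im}r=\pm\sum_{j=1}^m(-1)^jw_j,$$
*with signs independent of $P$.*

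*In all cases, $\operatorname{Re}r$ is a function of $X\in\mathcal T$ alone, and $\operatorname{Im}r$ is a function of $\lambda\in\mathcal{ML}$ alone.*

*Proof.* The case $\omega=0$ is clear. Otherwise, Proposition 3.4 gives $r=\oint d\xi$, and $\nu=|dy|$ by (T3).

Consider a regular pole. If it has no tip, the claims follow from the description of the closed leaves. If it has a tip $s$, then the peripheral element fixes $s$ and shifts $b_s$ by $\pm\operatorname{Re}r$. Moreover, a small circle about the pole crosses each end of a leaf once. This gives both formulas.

At an irregular pole, cut along the horocycles $b_{s_j}=t_j$. Then $l_j=t_j+t_{j+1}$ by Proposition 3.4(e). The alternating sum telescopes to $t_{m+1}-t_1=\pm\operatorname{Re}r$.

On $\mathcal H_j$ write $(-1)^jy=Y_j+c_j$, where $Y_j$ is the distance to the boundary of the half-plane grafted on the $j$-th side, and $c_j$ is a constant. Along a small circle from $\mathcal H_{j-1}$ to $\mathcal H_j$, the function $(-1)^jy$ increases by the transverse measure $Y_{j-1}+w_j+Y_j$. Hence $w_j=c_{j-1}+c_j$, and the alternating sum is $c_m-c_0=\pm\operatorname{Im}r$.

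Finally, fix $X$. Each component of $\operatorname{Re}r$ is a continuous function on the connected space $\mathcal{ML}$ with constant absolute value, so it is constant. The same argument applies to $\operatorname{Im}r$. ∎

This defines the two residues and proves (1.2).

## 4. Proof of Theorem 1.1

Fix $W\in\mathcal W$. All structures in §§4.1–4.3 lie in $\mathcal P(W)$. They therefore share the surface $S$, the functions $\zeta$ and the set of tips. At a regular pole with a tip and with $\operatorname{Re}r\neq0$, the tip is the same endpoint of the boundary axis for all of them, because the peripheral element shifts $b_s$ by the same amount. Distinct tips give distinct ideal points of $\tilde X$, and every arc of a grafting lamination joins two tips.

### 4.1. Relative lengths

For each tip $s$ fix a branch of $\zeta$, and use it to normalize $b_s$ for all structures in $\mathcal P(W)$. For distinct tips put
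$$\ell_X(s,s')=-\max_{\tilde X}(b_s+b_{s'}).$$
The maximum is attained along the geodesic $[s,s']$. For $p,q\in\tilde X$ we have

$$d(p,q)\ \ge\ b_s(p)-b_s(q)\ \ge\ \ell_X(s,s')+b_s(p)+b_{s'}(q), \tag{4.1}$$

with equality throughout if $s,p,q,s'$ lie in this order on the geodesic.

Let $P_i=\widehat{Gr}(X_i,\lambda_i)\in\mathcal P(W)$ for $i=1,2$. For an arc $c$ with a lift joining $s$ to $s'$, put
$$\delta(c)=\ell_{X_1}(s,s')-\ell_{X_2}(s,s').$$
A change of branch adds the same constant to $b_{1,s}$ and $b_{2,s}$. So $\delta(c)$ depends neither on the branches nor on the lift. By Proposition 3.4(e), $\delta$ vanishes on the sides. Put

$$\delta(\lambda)=\ell_{X_1}(\lambda^c)-\ell_{X_2}(\lambda^c)+\sum_c\lambda(c)\,\delta(c).$$

An *admissible change* replaces each $b_{1,s}$ by $b_{1,s}+\beta_s$, where $\beta$ is invariant under deck transformations and $\beta_s+\beta_{s'}=0$ whenever $s,s'$ are the ends of a side.

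**Lemma 4.1.** *The number $\delta(\lambda_1)-\delta(\lambda_2)$ is unaffected by admissible changes. It vanishes if $\lambda_1=\lambda_2$ or if $X_1=X_2$.*

*Proof.* An admissible change subtracts $\sum\beta_sw_s(\lambda_i)$ from $\delta(\lambda_i)$. Here the sum is over the tips modulo deck transformations, and $w_s$ is the total weight ending at $s$. The numbers $\beta_s$ vanish at a crown with $m$ odd, and alternate in sign at a crown with $m$ even. By Proposition 3.5, the sum therefore depends only on $\beta$ and $\operatorname{Im}r(W)$, and not on $i$.

The case $\lambda_1=\lambda_2$ is clear. If $X_1=X_2$, then the constants $\beta_s=b_{2,s}-b_{1,s}$ define an admissible change, since $\delta$ vanishes on the sides. After this change $\delta$ is identically zero. ∎

### 4.2. The comparison inequality

Put $u=\log(\rho_1/\rho_2)$, and
$$\mathcal E(P_1,P_2)=\int_S\big(|\nabla u|^2+(\rho_1-\rho_2)^2\big)\,dA .$$
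The integrand does not depend on the conformal coordinate.

**Proposition 4.2.** *For $P_1,P_2\in\mathcal P(W)$ we have $\mathcal E(P_1,P_2)\le\delta(\lambda_1)-\delta(\lambda_2)$.*

*Proof.* Let $S_t$ be the complement of the disks $|z|<t$ about the poles.

*Step 1: the curvature equation.* We have $u\ge1-\rho_2/\rho_1$ and $-u\ge1-\rho_1/\rho_2$. Since $1-\theta_i\ge0$, property (T3) gives

$$\begin{aligned}u\Delta u&=u(1-\theta_1)\rho_1^2-u(1-\theta_2)\rho_2^2\\&\ge(1-\theta_1)\rho_1(\rho_1-\rho_2)-(1-\theta_2)\rho_2(\rho_1-\rho_2)\\&=(\rho_1-\rho_2)^2-(\theta_1\rho_1-\theta_2\rho_2)(\rho_1-\rho_2).\end{aligned}$$

By Proposition 3.4, at every pole $u\to0$ and $du=O(|dz/z|)$. So $\int_{\partial S_t}u\,{*du}\to0$, and Green's formula yields

$$\int_{S_t}\big(|\nabla u|^2+(\rho_1-\rho_2)^2\big)dA\le\int_{S_t}(\theta_1\rho_1-\theta_2\rho_2)(\rho_1-\rho_2)\,dA+o(1). \tag{4.2}$$

*Step 2: an exact correction.* The two terms on the right of (4.2) need not converge separately. To treat them separately we subtract an exact form.

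At the poles with $\omega\neq0$, choose punctured disks $U$ on which Proposition 3.4 holds for both structures, and which miss the sets $G_1^c$ and $G_2^c$. Let $\varphi$ be $x_1-x_2$ multiplied by a cutoff function that is supported in these disks and equals $1$ near the poles. Define
$$A_i=\theta_i\rho_i(\rho_1-\rho_2)\,dA-d\varphi\wedge dy_i .$$
These are well-defined $2$-forms on $S$, since the sign ambiguities of $\varphi$ and $dy_i$ cancel. By Proposition 3.4(b),
$$\int_{\partial S_t}\varphi\,d(y_1-y_2)\to0 .$$
By Stokes' theorem, the right side of (4.2) is therefore $\int_{S_t}(A_1-A_2)+o(1)$.

Let a prime denote the derivative along a leaf of $P_i$, with respect to $\rho_i$-arc length and in the direction of increasing $x_i$. Since $dy_i=\theta_i\,{*dx_i}$, we have

$$A_i=\Big(\frac{\rho_1-\rho_2}{\rho_i}-\varphi'\Big)\,\theta_i\rho_i^2\,dA. \tag{4.3}$$

Where the cutoff equals $1$, the bracket is $x_2'-\rho_2/\rho_1\le0$ for $i=1$, and is $\rho_1/\rho_2-x_1'\ge0$ for $i=2$. Near a pole with $\omega=0$ both forms vanish. So each $A_i$ has a fixed sign outside a compact set. By (T3) and Tonelli's theorem, $\int_SA_i$ exists in the extended sense and can be computed leaf by leaf.

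*Step 3: integration along leaves.* The term $\varphi'$ integrates to zero along each leaf, because $\varphi$ vanishes near $\partial U$ and tends to zero at the poles. So a leaf $\gamma$ of $P_i$ contributes $\int_\gamma(\rho_1-\rho_2)$. Take $i=1$. There are three kinds of leaves.

* By (2.2), the leaves over $\lambda_1^c$ contribute at most $\ell_{X_1}(\lambda_1^c)-\ell_{X_2}(\lambda_1^c)$ in total.

* A closed leaf in a half-infinite cylinder has $\rho_1$-length $|r|$. Its $\rho_2$-length is at least the boundary length of $X_2$, which is also $|r|$. So its contribution is at most $0$.

* Any other leaf lies over an arc or a side $c$, and lifts to a leaf joining two tips $s,s'$. Take points $p,q$ on this lift near $s,s'$. Equality holds in (4.1) for $\kappa_1p$ and $\kappa_1q$, and $\kappa_2$ is $1$-Lipschitz. Hence
$$\int_p^q(\rho_1-\rho_2)\le\delta(c)+(b_{1,s}\kappa_1-b_{2,s}\kappa_2)(p)+(b_{1,s'}\kappa_1-b_{2,s'}\kappa_2)(q).$$
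The last two terms are values of $\pm(x_1-x_2)$, and tend to $0$. So the leaf contributes at most $\delta(c)$, which is $0$ for a side.

Adding these gives $\int_SA_1\le\delta(\lambda_1)$. The same argument with the indices exchanged gives $\int_SA_2\ge\delta(\lambda_2)$. Now let $t\to0$ in (4.2). ∎

**Corollary 4.3.** *If $P_1,P_2\in\mathcal P(W)$ have the same lamination or the same hyperbolic surface, then $P_1=P_2$.*

*Proof.* Lemma 4.1 and Proposition 4.2 give $\rho_1=\rho_2$. A plaque of $P_1$ has curvature $-1$, while the interior of the union of the leaves of $P_2$ is flat. So some open set lies in a plaque of both structures. On it, both developing maps are isometries from the same metric into round disks with their Poincaré metrics. They therefore differ by a Möbius map. The two Schwarzians agree on an open set, hence on $S$. The signs agree because they are recorded by $W$. ∎

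### 4.3. Properness

Fix $P_0=\widehat{Gr}(X_0,\lambda_0)\in\mathcal P(W)$. In this subsection, constants depend only on $W$, $P_0$ and the auxiliary choices below.

Choose a finite connected graph $\mathcal G\subset X_0$ that is a union of interior closed geodesics and of geodesic segments with endpoints on sides. We require that $\mathcal G$ meets every side. We also require that each complementary region is either a polygon with at most one boundary cusp, or an annulus about a cusp or a closed boundary geodesic. Give the preimage $\tilde{\mathcal G}\subset\tilde X_0$ its path metric.

Let $N(\lambda)$ be the sum of the intersection numbers of $\lambda$ with the curves and segments that make up $\mathcal G$. Let $M(X)$ be the infimum of the numbers $M\ge1$ for which there is an equivariant $M$-Lipschitz map
$$\Phi:\tilde{\mathcal G}\to\tilde X$$
taking each point on a side to the corresponding side. The functions $N$ and $M$ are bounded on compact subsets of $\mathcal{ML}$ and $\mathcal T$ respectively.

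**Lemma 4.4.** *For $P=\widehat{Gr}(X,\lambda)\in\mathcal P(W)$ we have $\mathcal E(P,P_0)\le C\,M(X)\,(1+N(\lambda))$.*

*Proof.* Apply §4.1 to the pair $(P,P_0)$, writing $b_s$ and $b_s^0$ for the Busemann functions. Choose $\Phi$ with Lipschitz constant $M=2M(X)$. Each tip $s$ is adjacent to one complementary region of $\tilde{\mathcal G}$. Let $\mathcal G_s$ be the part of $\tilde{\mathcal G}$ bounding that region.

*Claim. After an admissible change, $|b_s(\Phi p)-b^0_s(p)|\le CM$ for all tips $s$ and all $p\in\mathcal G_s$.*

*Proof of claim.* The function $e_s(p)=b_s(\Phi p)-b^0_s(p)$ is $(M+1)$-Lipschitz, and is invariant under the action of deck transformations on pairs $(s,p)$. Since $\mathcal G_s$ is compact modulo the stabilizer of $s$, the function $e_s$ is constant on $\mathcal G_s$ up to an error $O(M)$. Call the constant $\bar e_s$.

If $p$ lies on the side joining $s$ and $s'$, then $e_s(p)+e_{s'}(p)=0$, because $\delta$ vanishes on sides. So $\bar e_s+\bar e_{s'}=O(M)$. At a crown with $m$ odd, this forces all the $\bar e_s$ to be $O(M)$. At a crown with $m$ even, or at a regular pole, an admissible change makes one $\bar e_s$ zero, and then the others at that pole are $O(M)$. ∎

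Let $c$ be an arc of $\lambda$, realized on $X_0$ and lifted to a geodesic $[s,s']$. Let $p\in\mathcal G_s$ and $q\in\mathcal G_{s'}$ be its first and last points on $\tilde{\mathcal G}$. Between consecutive crossings, $c$ is a simple segment in a disk or an annulus. Such a segment is homotopic, relative to its endpoints, to a path of bounded length in $\mathcal G$. So $p$ and $q$ are at distance at most $CN(c)$ in $\tilde{\mathcal G}$, where $N(c)\ge1$. By (4.1),
$$\ell_X(s,s')\le CMN(c)-b_s(\Phi p)-b_{s'}(\Phi q),\qquad \ell_{X_0}(s,s')\ge-b^0_s(p)-b^0_{s'}(q).$$
The claim now gives $\delta(c)\le CMN(c)$.

In the same way, $\ell_X(\gamma)\le CMN(\gamma)$ for each simple closed curve $\gamma$. By continuity the same bound holds for $\lambda^c$. Therefore

$$\delta(\lambda)\le CMN(\lambda). \tag{4.4}$$

Next let $c$ be one of the finitely many arcs of $\lambda_0$, with a fixed lift $[s,s']$. Fix a point $o\in\tilde{\mathcal G}$. In each of the two halves of $\tilde X_0$ cut off by $[s,s']$, fix a line. If $X_0$ has boundary, take it to be a boundary line. Otherwise take it to be a lift of a primitive non-simple closed geodesic.

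The corresponding lines of $\tilde X$ pass within $CM$ of $\Phi(o)$. For a side this is immediate. For an axis, the associated deck transformation moves $\Phi(o)$ by at most $CM$, and its translation length is bounded below independently of $X$. Indeed, this length is either a fixed boundary length or the length of a non-simple closed geodesic [Bus, §4.2]. The distance bound follows.

The geodesic $[s,s']$ of $\tilde X$ separates the two lines, so it too passes within $CM$ of $\Phi(o)$. Evaluating $b_s+b_{s'}$ there and using the claim gives $\ell_X(s,s')\ge-CM$. Since also $\ell_X(\lambda_0^c)\ge0$, we obtain $\delta(\lambda_0)\ge-CM$. Combine this with (4.4), Lemma 4.1 and Proposition 4.2. ∎

**Lemma 4.5.** *Consider a sequence of structures $P=\widehat{Gr}(X,\lambda)$ leaving every compact subset of $\mathcal P(W)$. Along a subsequence there are numbers $T\to\infty$ and constants $c,C>0$ such that*
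$$M(X),\,N(\lambda)\le CT\log T\qquad\text{and}\qquad\mathcal E(P,P_0)\ge cT^2 .$$

*Proof.* We suppress the index of the sequence. Let $\psi\in V$ be the global differential given near the poles by $Q-Q_0$. Then $\psi\to\infty$ in $V$. Fix a conformal metric $\sigma$ on $S$ that equals $|dz/z|$ on the coordinate disks. We use a finite atlas on the compact part of $S$, and the charts $\log z$ near the poles.

At each irregular pole, $\mu=\mu_0+\psi/\omega^2$. Let $\epsilon\le1$ be the largest radius such that $|\mu|\le\frac12$ on $|z|\le\epsilon$. The maximum on a fixed circle is a norm on the finite-dimensional space $V$, so $\epsilon\to0$.

Let $T^2$ be the maximum of $|\psi|_\sigma$ outside the disks $|z|<\epsilon$ at the irregular poles. It is attained because $|\psi|_\sigma\to0$ at the regular poles. Then $T\to\infty$. Since $\mu_0(0)=0$, the maximum of $|\psi/\omega^2|$ on $|z|=\epsilon$ tends to $\frac12$. Hence

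$$\epsilon^{-m}\le CT^2\quad\text{at each irregular pole.} \tag{4.5}$$

*Upper bounds.* Let $c$ be as in Proposition 3.4(f). Outside the disks $|z|<c\epsilon/10$ at the irregular poles, the Schwarzian of $P$ in our charts is $O(T^2)$. For $|z|\geq\epsilon$ this follows from (4.5) and the definition of $T$. For $|z|<\epsilon$ it follows from (4.5) and $|Q|\le\frac32|\omega^2|$. By Lemma 3.3(a), $\rho\le CT\sigma$ outside the disks $|z|<c\epsilon$.

Fix a Lipschitz map $\mathcal G\to S$ that is compatible with the markings, and that sends the points on each side to the point $|z|=1$ of the corresponding bisecting ray. Modify it by dragging these points along the rays to $|z|=c\epsilon$. By Proposition 3.4(f), they land in the half-planes. By (4.5), $\log(1/\epsilon)\le C\log T$. So the new map has Lipschitz constant at most $CT\log T$ for the metric $\rho$.

Composing with $\kappa$ gives the bound on $M(X)$. The bound on $N(\lambda)$ follows because transverse measure is at most length.

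*Lower bound.* After passing to a subsequence, one of the following two cases holds.

*Case 1: $T^2\le C\epsilon^{-m}$ at some irregular pole.* Put $z=\epsilon Z$. The functions $\mu(\epsilon Z)$ are bounded on $|Z|=2$, by the definition of $T$. So a subsequence converges on $|Z|<2$ to a holomorphic function $\mu_\infty$. This limit vanishes at $0$ and has maximum modulus $\frac12$ on $|Z|=1$, so it is not constant.

Let $\omega_\infty=c_{n/2}Z^{-n/2}dZ$. Then $\epsilon^mQ_0\to\omega_\infty^2$ and $\epsilon^mQ\to(1+\mu_\infty)\omega_\infty^2$. Apply Lemma 3.3(b) and Fatou's lemma on a disk $\Omega\subset\{0<|Z|<1\}$. We get
$$\liminf\ \epsilon^m\,\mathcal E(P,P_0)\ge\int_\Omega\big(|1+\mu_\infty|^{1/2}-1\big)^2|\omega_\infty|^2>0 .$$

*Case 2: $\epsilon^{-m}=o(T^2)$ at every irregular pole.* This includes the case with no irregular poles. Take a chart of fixed size about a point where $|\psi|_\sigma=T^2$ is attained. In this chart $\psi/T^2$ is bounded, and a subsequence converges to some $\Psi\not\equiv0$. The Schwarzian of $P_0$ there is $o(T^2)$. By Lemma 3.3(b), $\rho/T\to|\Psi|^{1/2}$ and $\rho_0/T\to0$. Fatou's lemma gives $\liminf\mathcal E(P,P_0)/T^2>0$. ∎

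**Proposition 4.6.** *The maps $P\mapsto X_P$ and $P\mapsto\lambda_P$ are proper on $\mathcal P(W)$.*

*Proof.* Take a divergent sequence in $\mathcal P(W)$. Along a subsequence, Lemmas 4.4 and 4.5 give
$$cT^2\le C\,M(X)\,(1+N(\lambda)),$$
and each of the two factors on the right is at most $CT\log T$. So each factor is at least a constant multiple of $T/\log T$, which tends to infinity. Neither the surfaces $X$ nor the laminations $\lambda$ can stay in a compact set. ∎

### 4.4. Conclusion of the proof

Consider the map $P\mapsto(\pi(P),\lambda_P)$. By (1.2), it takes values in the target stated in Theorem 1.1. That target is homeomorphic to $\mathcal W^\circ\times\mathbb R^e\times\mathcal{ML}$, where the middle factor is $\operatorname{Re}r$. So it is a manifold of dimension $2\chi$, as is $\mathcal P$. The map is continuous by Theorem 2.1 and injective by Corollary 4.3. By invariance of domain it is an open embedding.

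To prove surjectivity, fix $W$ and put $r=r(W)$. Let
$$\mathcal T_r=\{X:\operatorname{res}(X)=\operatorname{Re}r\},\qquad\mathcal{ML}_r=\{\lambda:\operatorname{res}(\lambda)=\operatorname{Im}r\}.$$
By Theorem 2.1 and (1.2), $\mathcal P_r\cong\mathcal T_r\times\mathcal{ML}_r$. So both factors are connected, by (2.1).

The set $\{\lambda_P:P\in\mathcal P(W)\}$ is non-empty. It is open in $\mathcal{ML}_r$, since our map is open. It is closed by Proposition 4.6. Hence it is all of $\mathcal{ML}_r$, and the first map is a homeomorphism.

The same argument, with the two factors exchanged, applies to $P\mapsto(\pi(P),X_P)$. Statements (1)–(3) follow by restriction. This proves Theorem 1.1. Corollary 1.2 is statement (1) for $\lambda=0$. ∎

## 5. Projective structures on $\mathbb C$

*Proof of Theorem 1.3.* Take $g=0$, $k=1$ and $n=d+4$. Then $\mathcal T=\mathrm{Poly}(d)$ and $\mathcal{ML}=\mathrm{Diag}(d)$. Each marked structure has a unique affine coordinate in which its Schwarzian is $-\frac12p(z)\,dz^2$, with $p$ monic and centred and with the first marked direction along the positive real axis.

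The principal part at infinity consists of the terms $z^a\,dz$ with $a\ge-1$ in the expansion of $\sqrt p\,dz$. The coefficient $a_j$ first appears in this expansion in the term $\frac12a_jz^{j-d/2}\,dz$. So fixing the principal part is the same as fixing the $a_j$ with $j\ge d/2-1$. The remaining $\lceil d/2\rceil-1$ coefficients are affine coordinates on $\mathcal P(W)$. Now apply Theorem 1.1(3). ∎

*Example.* Consider the cubic oscillator $v''=\frac14(z^3+az+b)\,v$. For each $a\in\mathbb C$, every labelled ideal pentagon occurs for exactly one $b\in\mathbb C$, and so does every system of weighted diagonals. Conversely, for each system of weighted diagonals, the coefficient $a$ defines a homeomorphism from the space of ideal pentagons onto $\mathbb C$.
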